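\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\opa}{\hat a}
\newcommand{\w}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\y}{\mathbf y}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Non-Markovianity in the collision model with non-Gaussian and correlated environmental blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a necessary and sufficient condition of non-Markovianity for the all-optical collision model with environmental blocks, without assuming that the block state is Gaussian or a product. The condition holds for all block sizes, both collision strategies, and every block state whose modes have finite $\langle\exp(\hat n^\beta)\rangle$ for some $\beta>1/2$. For independent identical modes, the dynamics is Markovian if and only if their state is Gaussian and the system amplitude decays monotonically. Every non-Gaussian state of such modes causes revivals of the trace distance at infinitely many steps, however weak the coupling and the memory are. The exponent $1/2$ is optimal. We also obtain the boundary of the Markovian region for the vacuum in closed form, outside a strip of strong couplings, and show that correlations inside a block can move it in either direction.
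\end{abstract}

\maketitle

\section{Introduction}

An open quantum system loses information to its surroundings, and part of this information may later return. The dynamics is called Markovian when it can be divided into completely positive and trace-preserving (CPT) steps \cite{rhp}. A stronger sign of memory than the failure of divisibility is a backflow of information, that is, an increase of the trace distance between two evolving states \cite{blp}. Both notions are reviewed in Ref.~\cite{review}. For a bosonic mode they are hard to test in general, but the divisibility of a Gaussian channel reduces to a matrix inequality \cite{torre}.

Collision models (CMs) allow the memory to be tuned through collisions between environmental particles \cite{cpg,cmreview}. Jin {\it et al.} proposed a realization with beam-splitters (BSs) and thermal modes, and showed that it is Markovian exactly when the surviving amplitude $|c_l|$ of the system mode never increases \cite{jin15}. Jin and Yu replaced each environmental mode by a block of modes \cite{jinyu}. They found the same condition for all identical single-mode Gaussian states, located the boundary numerically, and observed that entanglement in a block can increase the degree of non-Markovianity. Later work on bosonic CMs treated precursors of backflow \cite{campbell}, memory kernels and divisibility \cite{camasca}, and steering witnesses \cite{li}, again with Gaussian environments. Initial correlations between successive environmental particles are a known source of memory in finite-dimensional CMs \cite{bernardes,pleasance}. The dependence of non-Markovianity measures on the bath state has recently been examined for quadratic open systems \cite{consiglio}. Linear channels with non-Gaussian environments have been studied in their own right \cite{lami}, but we know of no criterion of non-Markovianity for a CM of this kind.

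In this work we give such a criterion for the model of Ref.~\cite{jinyu}. It covers correlated and non-Gaussian blocks under a mild condition on the photon statistics. If the modes of a block are independent and all in the state $\hat\rho_E$, it reads
\begin{equation}
\text{Markovian}\iff\text{no backflow}\iff
\hat\rho_E\text{ is Gaussian and }|c_l|\le|c_{l-1}|\text{ for all }l.
\label{main}
\end{equation}
Heating and squeezing leave the Markovian region unchanged \cite{jinyu}. By Eq.~(\ref{main}), any departure from Gaussianity removes the whole region. This applies to excited Fock states and cat states, and also to classical states such as a mixture of two coherent states.

The proof borrows two classical ideas. In statistics, one additive noise is less informative than another when it contains the other as a convolution factor, and zeros of characteristic functions can rule this out \cite{boll,lehmann}. An entire characteristic function of finite order without zeros is Gaussian \cite{lukacs}; a similar argument underlies Hudson's theorem \cite{hudson}. What we add is a reduction of quantum backflow to this classical comparison, and a proof that the memory of the CM always prevents the zeros at successive steps from matching.

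In Sec.~\ref{sec2} we recall the model and solve it for every block size. In Sec.~\ref{sec3A} we set up the tests of non-Markovianity. The vacuum is treated in Sec.~\ref{sec3B}. The general criterion and the optimality of its hypothesis are proved in Sec.~\ref{sec3C}, and correlated blocks are discussed in Sec.~\ref{sec3D}. Conclusions follow in Sec.~\ref{sec4}.

\section{Solving the collision model in the all-optical system}\label{sec2}

\subsection{The CM with environmental block}

Each block $B_l$ has $m$ modes $\hat{\mathbf b}_l=(\hat b_{l,1},\dots,\hat b_{l,m})$; the size $m$ is called $L_B$ in Ref.~\cite{jinyu}. The system mode $\opa$ and the blocks are initially uncorrelated, and all blocks are in the same state $\hat\rho_B$. Two kinds of BS are used,
\begin{equation}
\text{BS1}=\begin{bmatrix}r&t\\-t&r\end{bmatrix},\qquad
\text{BS2}=\begin{bmatrix}s&q\\-q&s\end{bmatrix},\qquad r^2+t^2=s^2+q^2=1 .
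\end{equation}
In the notation of Ref.~\cite{jinyu}, $(r,t,s,q)=(r_1,t_1,r_2,t_2)$. We assume throughout that all four numbers lie strictly between $0$ and $1$. The parameter $q=\cos\theta_2$ measures the memory. We write $R=r^m$ for the effective reflectivity of a block, and $T=\sqrt{1-R^2}$.

{\it $S$-$B_l$ collision.} The system meets the modes of $B_l$ one after another at BS1s. In strategy 1 the order is always $j=1,\dots,m$. In strategy 2 it is reversed for even $l$.

{\it $B_l$-$B_{l+1}$ collision.} The $j$-th outgoing mode of $B_l$ meets $\hat b_{l+1,j}$ at a BS2. The second output goes on to the next collision with the system.

\subsection{The scattering amplitudes}

Consider strategy 1. Let $\hat e_{l,j}$ be the environmental mode entering the $j$-th BS1 in step $l$, and $\opa_{l,j}$ the system mode leaving it. Then
\begin{equation}
\opa_{l,j}=r\opa_{l,j-1}+t\hat e_{l,j},\qquad
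\hat e_{l+1,j}=q\,(t\opa_{l,j-1}-r\hat e_{l,j})+s\hat b_{l+1,j},
\label{rec}
\end{equation}
with $\opa_{1,0}=\opa$, $\opa_{l+1,0}=\opa_{l,m}$ and $\hat e_{1,j}=\hat b_{1,j}$. The system mode after $l$ steps has the form
\begin{equation}
\opa(l)=c_l\opa+\sum_{k=1}^l s_k\,\w^{(k)}_{l-k}\cdot\hat{\mathbf b}_k,\qquad
s_1=1,\quad s_k=s\ \ (k\ge2),
\label{io}
\end{equation}
with real coefficients. Here $c_l$ is the element $c_{1,1}(l)$ of Ref.~\cite{jinyu}. Since Eq.~(\ref{rec}) is the same at every step, $\w_n^{(k)}=\w_n$ does not depend on $k$.

To find the coefficients, keep only the inputs $\opa$ and $\hat{\mathbf b}_1$ and set $A_j(z)=\sum_{l\ge1}\opa_{l,j}z^{l-1}$. Eliminating $\hat e_{l,j}$ from Eq.~(\ref{rec}) gives
\begin{equation}
A_j=hA_{j-1}+\frac{t\,\hat b_{1,j}}{1+rqz},\qquad A_0=\opa+zA_m,\qquad
h(z)=\frac{r+qz}{1+rqz}.
\end{equation}
Therefore
\begin{equation}
C(z):=\sum_{l\ge0}c_lz^l=\frac1{1-zh(z)^m},\qquad
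\sum_{n\ge0}w_{n,j}z^n=\frac{t\,h(z)^{m-j}}{1+rqz}\,C(z).
\label{gf}
\end{equation}
Whenever $c_{l-1}\neq0$ we put $\eta_l=c_l/c_{l-1}$. The first terms of Eq.~(\ref{gf}) are
\begin{equation}
\eta_1=R,\qquad \eta_2=R+\mu q,\qquad \mu:=\frac{mt^2}{r},
\label{eta2}
\end{equation}
\begin{equation}
w_{0,j}=tr^{m-j},\qquad w_{1,j}=w_{0,j}\left[R-rq+(m-j)\frac{qt^2}{r}\right].
\label{w01}
\end{equation}
In particular, $\w_0$ and $\w_1$ are linearly independent for $m\ge2$.

Strategy 2 reduces to the case of one mode per block. Let $U$ be the orthogonal matrix of the $m$ collisions in ascending order. It maps the incoming modes $(\opa,\hat{\mathbf e})$ to the outgoing modes $(\opa',\hat{\mathbf o})$. Conjugation by $Z=\mathrm{diag}(1,-I_m)$ transposes each BS1, so the descending order is described by $ZU^\top Z$. Hence $(\opa',-\hat{\mathbf o})$ is obtained by applying $W=ZU$ in odd steps and $W^\top$ in even steps.

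The first row of $W$ is $(R,T\vv)$ and its first column is $(R,T\bar\vv)$, with the unit vectors $v_j=tr^{m-j}/T$ and $\bar v_j=tr^{j-1}/T$. In an odd step, $W^\top W=I$ gives $\opa=R\opa'-T\bar\vv\cdot\hat{\mathbf o}$, and so
\begin{equation}
\opa'=R\opa+T\,\vv\cdot\hat{\mathbf e},\qquad
-\bar\vv\cdot\hat{\mathbf o}=T\opa-R\,\vv\cdot\hat{\mathbf e}.
\end{equation}
In an even step $\vv$ and $\bar\vv$ are exchanged. The next block enters as $-q\hat{\mathbf o}+s\hat{\mathbf b}$, so these equations close and reproduce Eq.~(\ref{rec}) with $(m,r,t)$ replaced by $(1,R,T)$. Thus Eq.~(\ref{io}) holds in strategy 2 with the amplitudes $c_l$ and scalar weights $w_n$ of that one-mode model, and
\begin{equation}
\w_n^{(k)}=w_n\vv\quad(k\text{ odd}),\qquad \w_n^{(k)}=w_n\bar\vv\quad(k\text{ even}).
\label{strat2}
\end{equation}

\subsection{The dynamics of the system mode}\label{sec2C}

In terms of symmetrically ordered characteristic functions, Eq.~(\ref{io}) says that the channel ${\cal E}_l$ after $l$ steps is
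\begin{equation}
\chi_S(\nu)\mapsto\chi_S(c_l\nu)F_l(\nu),\qquad
F_l(\nu)=\prod_{k=1}^l\chi_B\big(s_k\nu\,\w^{(k)}_{l-k}\big).
\label{channel}
\end{equation}
Let ${\cal W}$ be the set of nonzero vectors $\w_n^{(k)}$. We call $\w\cdot\hat{\mathbf b}/|\w|$, with $\w\in{\cal W}$, a {\it visible mode} of the block. The channels depend on $\hat\rho_B$ only through the states of these modes. We need three properties, valid in both strategies and for all parameters.

{\it (P1) The weights $\w_n^{(k)}$ tend to zero as $n\to\infty$.} Indeed, unitarity gives $c_l^2+\sum_ks_k^2|\w^{(k)}_{l-k}|^2=1$, and $|\w_n^{(k)}|$ does not depend on $k$. The squared norms are therefore summable.

{\it (P2) For large $l$ we have $c_l>0$, and $\eta_l$ tends to a limit $\lambda\in(0,1)$.} It suffices to consider strategy 1. The function $zh(z)^m$ has positive derivative on $[0,1/q]$. It is smaller than $1$ at $z=1$ and equals $1/q$ at $z=1/q$. So it takes the value $1$ at a unique $z_0\in(1,1/q)$, which is a simple pole of $C$. The identity
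\begin{equation}
1-|h(z)|^2=\frac{t^2(1-q^2|z|^2)}{|1+rqz|^2}
\end{equation}
shows that on each circle of radius less than $1/q$, $|h|$ is maximal only on the positive axis. Thus $z_0$ is the only pole in $|z|\le z_0$, and $c_lz_0^l$ tends to a positive constant. This proves (P2) with $\lambda=1/z_0$.

{\it (P3) Among any $m$ consecutive large values of $l$, at least one has $\eta_l\ne\lambda$. In strategy 2 all large $l$ do.} Write $C=Q/P$ with $Q=(1+rqz)^m$ and $P=Q-z(r+qz)^m$. These polynomials are coprime because $r<1$. Hence $(1-\lambda z)C=Q/P_1$ in lowest terms, with $\deg P_1=m$. The coefficients $c_l-\lambda c_{l-1}$ of this function obey a recurrence of order $m$ for $l>m$. If $m$ consecutive ones vanished, all later ones would vanish, and $Q/P_1$ would be a polynomial. This is impossible. Strategy 2 is the case $m=1$.

\section{Non-Markovianity of the channel}\label{sec3}

\subsection{Tests of non-Markovianity}\label{sec3A}

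As in Ref.~\cite{jinyu}, the dynamics is Markovian if, for every $l\ge2$, there is a CPT map $\Phi_l$ with ${\cal E}_l=\Phi_l\circ{\cal E}_{l-1}$. For two input states let $D_l=\frac12\|{\cal E}_l(\hat\rho_+-\hat\rho_-)\|_1$. There is {\it backflow} at step $l$ if $D_l>D_{l-1}$ for some pair. Backflow excludes even a positive trace-preserving $\Phi_l$.

If some $c_l$ vanishes, then by (P2) there is a step with $c_{l-1}=0\ne c_l$. The channel ${\cal E}_{l-1}$ is constant and ${\cal E}_l$ is not, so there is backflow at that step. In the rest of this subsection $c_{l-1}c_l\ne0$.

\subsubsection{Gaussian visible modes}

Let $V_{ij}$ be the $2\times2$ blocks of the covariance matrix of $\hat\rho_B$, normalized so that $V_{ij}=\delta_{ij}I_2/2$ for the vacuum. Define the real $m\times m$ matrices
\begin{equation}
G_l=\sum_{k=1}^ls_k^2\,\w^{(k)}_{l-k}\w^{(k)\top}_{l-k},\qquad K_l=G_l-\eta_l^2G_{l-1}.
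\end{equation}
Unitarity gives $\tr G_l=1-c_l^2$ and $\tr K_l=1-\eta_l^2$.

Suppose all visible modes are Gaussian. Then ${\cal E}_l$ is a Gaussian channel with noise matrix $\sum_{ij}(G_l)_{ij}V_{ij}$. The range of ${\cal E}_{l-1}$ contains all displacements of a Gaussian state, and these span a dense subspace of the trace class \cite{werner}. So the only candidate for $\Phi_l$ is $\chi(\nu)\mapsto\chi(\eta_l\nu)F_l(\nu)/F_{l-1}(\eta_l\nu)$. By the standard condition for Gaussian maps \cite{lindblad,torre}, this map is CPT if and only if
\begin{equation}
\Lambda_l:=\sum_{i,j=1}^m(K_l)_{ij}\Big(V_{ij}-\frac{\mathrm i}2\delta_{ij}\Omega\Big)\ge0,\qquad
\Omega=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\label{Lambda}
\end{equation}
For independent identical modes with covariance matrix $V_E$, we get $\Lambda_l=(1-\eta_l^2)(V_E-\mathrm i\Omega/2)$. This is the condition $|\eta_l|\le1$ of Refs.~\cite{jin15,jinyu}.

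\subsubsection{Arbitrary block states}

Fix a phase $\vartheta$. Let $\hat X=(\opa e^{-\mathrm i\vartheta}+\opa^\dagger e^{\mathrm i\vartheta})/\sqrt2$, and let $\hat{\mathbf X}_B$ be the vector of the corresponding, mutually commuting, quadratures of a block. By Eq.~(\ref{io}), $\hat X(l)/c_l$ is the sum of $\hat X$ and an independent noise. The law $M_l$ of this noise has the characteristic function
\begin{equation}
\varphi_l(u)=\prod_{k=1}^l\psi_{\w^{(k)}_{l-k}}\Big(\frac{s_ku}{c_l}\Big),\qquad
\psi_\w(u)=\big\langle e^{\mathrm iu\,\w\cdot\hat{\mathbf X}_B}\big\rangle .
\label{phi}
\end{equation}
We show in the Appendix that for every nonzero real $f\in L^1(\mathbb R)$ with $\int f=0$, there is a family of input pairs along which
\begin{equation}
D_l\longrightarrow\frac{\|f*M_l\|_1}{\|f\|_1}\qquad\text{for every }l\text{ with }c_l\ne0 .
\label{reduction}
\end{equation}
Two tests follow from this formula.

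First, let $\gamma_\sigma$ be the centered normal density of width $\sigma$, and take $f(x)=\gamma_\sigma(x)\sin ux$ with real $u\ne0$. The $L^1$ distance between $f*M_l$ and $\gamma_\sigma(x)\,\mathrm{Im}[e^{\mathrm iux}\varphi_l(-u)]$ is at most $\int\|\gamma_\sigma(\cdot-x)-\gamma_\sigma\|_1M_l(dx)$. This tends to zero as $\sigma\to\infty$, by dominated convergence. Since $|\sin|$ has mean $2/\pi$, we obtain $\|f*M_l\|_1\to2|\varphi_l(u)|/\pi$ and $\|f\|_1\to2/\pi$. Hence:

{\it (T1) For real $u\neq0$, the distances $(D_{l-1},D_l)$ can be made arbitrarily close to $(|\varphi_{l-1}(u)|,|\varphi_l(u)|)$. If there is no backflow at step $l$, then $|\varphi_l|\le|\varphi_{l-1}|$ on the real line.}

Second, suppose there is no backflow at step $l$. By Eq.~(\ref{reduction}),
\begin{equation}
\|f*M_l\|_1\le\|f*M_{l-1}\|_1
\label{contract}
\end{equation}
for real $f$ with $\int f=0$. Applying this to $f-f(\cdot-x)$ and letting $x\to\infty$, we see that it holds for all real $f\in L^1$.

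Assume also that $M_{l-1}$ and $M_l$ have all exponential moments, so that $\varphi_{l-1}$ and $\varphi_l$ are entire, and that $\varphi_{l-1}$ has no real zero. Let $\omega$ be a smooth, compactly supported characteristic function of a probability density, for instance the normalized autocorrelation of a smooth bump. Choose the real Schwartz function $f$ whose Fourier transform is $\omega(\epsilon u)/\varphi_{l-1}(u)$. Then $f*M_{l-1}$ is a probability density. By Eq.~(\ref{contract}), $f*M_l$ has norm at most $1$. Its integral is $1$, so it is a probability density too.

Letting $\epsilon\to0$, L\'evy's continuity theorem shows that $\varphi_l/\varphi_{l-1}$ is the characteristic function of a law $M$. Thus $M_l=M_{l-1}*M$. Exponential moments multiply under convolution, so those of $M$ are finite and its characteristic function is entire. The factorization of $\varphi_l$ therefore extends to complex $u$, and we obtain:

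{\it (T2) Suppose $M_{l-1}$ and $M_l$ have all exponential moments and $\varphi_{l-1}$ has no real zero. If there is no backflow at step $l$, then every complex zero of $\varphi_{l-1}$ is a zero of $\varphi_l$.}

\subsection{Vacuum environmental state}\label{sec3B}

For the vacuum the criterion consists of the infinitely many inequalities $|c_l|\le|c_{l-1}|$. We now show that, over a wide range of couplings, the one with $l=2$ implies all the others.

Consider strategy 1 and assume $q\le r^{m-1}$. Let $a_{l,j}$ and $e_{l,j}$ be the coefficients of $\opa$ in Eq.~(\ref{rec}), so that $a_{l,0}=c_{l-1}$, $a_{l,m}=c_l$ and $e_{1,j}=0$. We claim that all $e_{l,j}$ are nonnegative. Suppose this holds up to step $l$. Until the end of that step the system amplitude is then positive, and each collision multiplies it by at least $r$. For $l\ge2$ it follows that $e_{l,j}\le qt\,a_{l-1,j-1}\le qt\,a_{l,j-1}/R$. The resulting bound is trivial for $l=1$. Therefore
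\begin{equation}
e_{l+1,j}\ge qt\,(1-rq/R)\,a_{l,j-1}\ge0,
\label{elower}
\end{equation}
which proves the claim.

Next, Eq.~(\ref{rec}) gives
\begin{equation}
c_{l+1}=Rc_l+t\sum_jr^{m-j}e_{l+1,j}
=Rc_l+qt^2\sum_jr^{m-j}a_{l,j-1}-qt\sum_jr^{m-j+1}e_{l,j}.
\label{cnext}
\end{equation}
Since $r^{m-j+1}a_{l,j-1}\le c_l$, we conclude that
\begin{equation}
R\le\eta_l\le R+\mu q=\eta_2\qquad\text{for all }l.
\label{bound}
\end{equation}
The upper bound can be improved after the second step. For $l\ge2$, Eqs.~(\ref{elower}) and (\ref{bound}) give $e_{l,1}\ge qt(1-rq/R)c_l/\eta_2^2$. Keeping this term in the last sum of Eq.~(\ref{cnext}), we find
\begin{equation}
\eta_l\le\eta_2-\frac{q^2t^2(R-rq)}{\eta_2^2}\qquad(l\ge3).
\label{gap}
\end{equation}

Put $g=-\ln R$. By Eq.~(\ref{eta2}), $\eta_2\le1$ is equivalent to $q\le q_c$, where
\begin{equation}
q_c=\frac{1-R}{\mu}=\frac{1-R}{2m\sinh(g/m)} .
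\label{qc}
\end{equation}
It remains to see when $q_c<r^{m-1}$. This always holds for $m=1$, where $q_c=r/(1+r)$, and for $m=2$, where $q_c=r/2$. In general
\begin{equation}
\frac{q_c}{r^{m-1}}=\frac{e^g-1}{m(e^{2g/m}-1)}<\frac{e^g-1}{2g}.
\end{equation}
The right side increases with $g$ and is still below $1$ at $g=\ln(7/2)$. We have proved the following.

{\it Result 1. Let the environmental modes be in the vacuum, or in independent identical Gaussian states. In strategy 1, if $m\le2$ or $R\ge2/7$, the dynamics is Markovian if and only if $q\le q_c$. In strategy 2, for all $m$ and $R$, it is Markovian if and only if $q\le R/(1+R)$.}

At fixed $R$, the threshold $q_c$ increases with $m$ to $(1-R)/(2g)$, with leading relative correction $g^2/(6m^2)$. This accounts for the shrinking of the non-Markovian region seen in Ref.~\cite{jinyu}, and for its faster convergence at weak coupling. For $m=1$ the amplitudes were already found in Ref.~\cite{jin15}. The zero-phase boundary printed in the preprint of that paper has an extra factor $2$, but its amplitude $c_2=r^2+qt^2$ agrees with ours.

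Some restriction on the coupling is necessary. Take $m=3$ and $q=\kappa r^2$, and let $r\to0$. Equation~(\ref{gf}) gives
\begin{equation}
c_5=\sum_{k=1}^5[z^{5-k}]\,h(z)^{3k}=\kappa^3(20-3\kappa)\,r^9+O(r^{11}),
\end{equation}
where $[z^n]$ extracts a coefficient and only $k=1,2$ contribute at leading order. For small $r$, $c_5$ vanishes at some $\kappa\in(6,7)$. The dynamics is non-Markovian there, far below $q_c\simeq r/3$.

\subsection{Generic environmental state}\label{sec3C}

We now allow any block state such that
\begin{equation}
\big\langle\exp(\hat n_j^{\,\beta})\big\rangle<\infty\quad(j=1,\dots,m)\qquad\text{for some }\beta>\tfrac12,
\label{tail}
\end{equation}
where $\hat n_j$ is the photon number of the $j$-th mode. This includes Gaussian states, states with bounded photon number, and their finite mixtures and superpositions.

\subsubsection{Necessary and sufficient condition}

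{\it Step 1: the functions $\psi_\w$ are entire.} We may assume $\beta\le1$. Put $\alpha=1/(2\beta)<1$. Expanding $\hat X_{B,j}^k$ in creation and annihilation operators gives $\langle\hat X_{B,j}^{2k}\rangle\le2^k\langle(\hat n_j+k)^k\rangle$. We also have $n^k\le(k/\beta)^{k/\beta}\exp(n^\beta)$. Together with Minkowski's inequality, these bounds give a constant $C_0$ such that
\begin{equation}
\big\langle|\w\cdot\hat{\mathbf X}_B|^k\big\rangle\le\big(C_0|\w|k^\alpha\big)^k\qquad(k\ge1).
\end{equation}
Hence all exponential moments are finite. The $k$-th Taylor coefficient of $\psi_\w$ is at most $(eC_0|\w|k^{\alpha-1})^k$ in modulus. So $\psi_\w$ is entire of order at most $1/(1-\alpha)$, and there is an $\epsilon_0>0$, independent of $\w$, such that $\psi_\w(u)\ne0$ for $|\w||u|<\epsilon_0$.

By (P1), only finitely many of the functions $\psi_\w$ with $\w\in{\cal W}$ can vanish in a given disk. Consequently the set
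\begin{equation}
{\cal Z}=\{u\in\mathbb C:\ \psi_\w(u)\,\psi_\w(su)=0\text{ for some }\w\in{\cal W}\}
\end{equation}
has no accumulation point. This set does not depend on $l$. By Eq.~(\ref{phi}),
\begin{equation}
\varphi_l(u)=0\quad\Longrightarrow\quad u/c_l\in{\cal Z}.
\label{inZ}
\end{equation}

{\it Step 2: a non-Gaussian mode produces a zero.} Suppose some visible mode is not Gaussian. A state all of whose quadratures are normal is Gaussian. So we can choose $\vartheta$ and $\w\in{\cal W}$ such that $\w\cdot\hat{\mathbf X}_B$ is not normal. By Hadamard's theorem, an entire function of finite order without zeros is the exponential of a polynomial. By Marcinkiewicz's theorem, such an exponential can be a characteristic function only if the degree is at most two \cite{lukacs}. Therefore $\psi_\w$ has a zero.

With this $\vartheta$ fixed, choose $\w=\w_n^{(k_0)}\in{\cal W}$ and $u_0\neq0$ with $\psi_\w(u_0)=0$. We take $u_0$ real if any of the functions $\psi_\w$, $\w\in{\cal W}$, has a real zero. In the remaining case no $\varphi_l$ has a real zero.

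{\it Step 3: the zero cannot be passed on.} Let $l\ge n+3$ be so large that $c_{l-1},c_l>0$. In strategy 2, let $l-1-n$ also have the parity of $k_0$. The factor with $k=l-1-n$ in $\varphi_{l-1}(u)$ is then $\psi_\w(su/c_{l-1})$. Hence $\varphi_{l-1}$ vanishes at $c_{l-1}u_0/s$.

Suppose there is no backflow at step $l$. Then $\varphi_l$ vanishes at the same point, by (T1) if $u_0$ is real and by (T2) otherwise. Equation~(\ref{inZ}) gives
\begin{equation}
\frac{u_0}{s\,\eta_l}\in{\cal Z}.
\label{key}
\end{equation}
By (P2), the left side tends to $u_0/(s\lambda)$. A punctured neighborhood of this limit contains no point of ${\cal Z}$. For large $l$, Eq.~(\ref{key}) therefore forces $\eta_l=\lambda$. By (P3), infinitely many of the steps considered have $\eta_l\ne\lambda$, and there is backflow at all sufficiently late ones.

{\it Step 4: identical modes.} Let $\hat\rho_B=\hat\rho_E^{\otimes m}$, and suppose there is no backflow at any step. Then all $c_l$ are nonzero, and by Step 3 the visible modes are Gaussian. All entries of $\w_0^{(1)}$ are nonzero. By Cram\'er's theorem, independent summands of a normal variable are normal \cite{lukacs}, so $\hat\rho_E$ is Gaussian. If $\sigma_E^2>0$ is the variance of the chosen quadrature, then $|\varphi_l(u)|=\exp[-\sigma_E^2u^2(c_l^{-2}-1)/2]$. Test (T1) now gives $|c_l|\le|c_{l-1}|$.

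Conversely, let $\hat\rho_E$ be Gaussian and $|c_l|$ nonincreasing. All $c_l$ are nonzero by (P2), and Eq.~(\ref{Lambda}) holds. The dynamics is Markovian and hence free of backflow.

Together with Sec.~\ref{sec3A}, these steps prove our main result.

{\it Result 2. Let $0<r,q<1$ and $m\ge1$, and let the block state satisfy Eq.~(\ref{tail}). In either strategy the following statements hold.}

{\it (a) If some visible mode is not Gaussian, there is backflow at infinitely many steps.}

{\it (b) The dynamics is Markovian if and only if all visible modes are Gaussian, all $c_l$ are nonzero, and $\Lambda_l\ge0$ for all $l\ge2$.}

{\it (c) If $\hat\rho_B=\hat\rho_E^{\otimes m}$, the three conditions in Eq.~(\ref{main}) are equivalent.}

The memory enters through (P3). At $q=0$ we have $\eta_l=R$ for all $l$, and every block state is Markovian. For any $q>0$ the ratios $\eta_l$ keep changing, and they move the zeros off the discrete set ${\cal Z}$.

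\subsubsection{Single-photon environment}

The effect can be sizable and can appear at the second step. Take $m=1$ and single photons, for which $\chi_B(\nu)=(1-|\nu|^2)e^{-|\nu|^2/2}$. Then $F_1(\nu)=\chi_B(t\nu)$ and $F_2(\nu)=\chi_B(st\nu)\chi_B(rt(1-q)\nu)$. At a real zero of $\varphi_1$ we have
\begin{equation}
|\varphi_2|=\big|\chi_B(s/\eta_2)\,\chi_B\big(r(1-q)/\eta_2\big)\big| .
\end{equation}
Choose $r^2=1/2$ and $q=1/5$, less than half of the vacuum threshold $q_c=\sqrt2-1$. The squared arguments are $4/3$ and $4/9$. By (T1), there are input pairs with $D_1$ arbitrarily close to $0$ and $D_2$ arbitrarily close to $\frac5{27}e^{-8/9}\approx0.076$.

\subsubsection{Optimality of the exponent}

Result 2 fails if $\beta=1/2$ is allowed in Eq.~(\ref{tail}). Let each mode be a thermal state whose mean photon number $\bar n$ is drawn independently from the density $e^{-\bar n}$. This state is not Gaussian, since
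\begin{equation}
\chi_E(\nu)=\frac{e^{-|\nu|^2/2}}{1+|\nu|^2}.
\end{equation}
Using $n/(1+\bar n)+(1+\bar n)/2\ge\sqrt{2n}$, its photon-number distribution obeys
\begin{equation}
p_n\le\int_0^\infty e^{-\bar n-n/(1+\bar n)}d\bar n\le2\sqrt e\,e^{-\sqrt{2n}} .
\end{equation}
Thus $\langle\exp(\hat n^{1/2})\rangle$ is finite.

For any $m$ and $r$, Eq.~(\ref{bound}) gives $0<\eta_l\le s$ for all $l$ once $q$ is small enough. Pair the factors of $F_l(\nu)$ and $F_{l-1}(\eta_l\nu)$ that come from the same entry of the weight vector with the same delay $n$. In strategy 2 this uses that $\vv$ and $\bar\vv$ have the same entries. The ratio $F_l(\nu)/F_{l-1}(\eta_l\nu)$ becomes $\exp[-(1-\eta_l^2)|\nu|^2/2]$ times a finite product of factors
\begin{equation}
\frac{1+\kappa^2w^2|\nu|^2}{1+w^2|\nu|^2}=\kappa^2+\frac{1-\kappa^2}{1+w^2|\nu|^2},
\end{equation}
with real $w$. Here $\kappa=\eta_l$ for $n\le l-3$, $\kappa=\eta_l/s$ for $n=l-2$, and $\kappa=0$ for $n=l-1$. Since $\kappa\le1$, each factor is the Fourier transform of a probability measure on phase space. Hence $\Phi_l$ is a pure-loss channel followed by a random displacement, and this non-Gaussian environment is Markovian.

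\subsection{Correlated environmental state}\label{sec3D}

Finally we apply the criterion to Gaussian blocks with $m\ge2$. In strategy 1,
\begin{equation}
K_l=s^2(1-\eta_l^2)\sum_{n=0}^{l-3}\w_n\w_n^\top+(s^2-\eta_l^2)\,\w_{l-2}\w_{l-2}^\top+\w_{l-1}\w_{l-1}^\top .
\label{K1}
\end{equation}
We will use the separable states with $V_{ij}=(N_{ij}+\delta_{ij}/2)I_2$, where $N\ge0$ is a real matrix. For them the eigenvalues of $\Lambda_l$ are
\begin{equation}
\tr(K_lN)\qquad\text{and}\qquad\tr(K_lN)+1-\eta_l^2 .
\label{eig}
\end{equation}

Assume $m=2$ or $R\ge2/7$. The inequality $\eta_2\le s$ is equivalent to $q\le q_*$, where
\begin{equation}
q_*=\frac{\sqrt{\mu^2+1-R^2}-\mu R}{1+\mu^2}<q_c .
\end{equation}
For $q\le q_*$, Eqs.~(\ref{bound}) and (\ref{K1}) give $K_l\ge0$ for all $l\ge2$. The uncertainty relation of the block then implies $\Lambda_l\ge0$ for every covariance matrix.

For $q>q_*$, choose $\y\perp\w_1$ with $\y\cdot\w_0\ne0$, and set $N=\epsilon\,\y\y^\top$. Then $\tr(K_2N)=\epsilon(s^2-\eta_2^2)(\y\cdot\w_0)^2$ is negative for every $\epsilon>0$.

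Correlations can also restore divisibility. By Eqs.~(\ref{bound}) and (\ref{gap}), there is an $\epsilon>0$ such that $1-\eta_l^2\ge\epsilon$ for all $l\ge3$ and all $q$ near $q_c$. Choose a unit vector $\y\perp\w_0$ with $\y\cdot\w_1\ne0$; by Eq.~(\ref{w01}) it can be taken independent of $q$. Set $N=I_m+\epsilon\,\y\y^\top$. For $l\ge3$ we have $\y^\top K_l\y\ge-\tr G_{l-1}\ge-1$, so both eigenvalues (\ref{eig}) are nonnegative. For $l=2$ both equal $\epsilon(\y\cdot\w_1)^2>0$ at $q=q_c$, and they stay positive slightly above it.

In strategy 2, Eq.~(\ref{strat2}) gives
\begin{equation}
K_2=T^2\left\{s^2\,\bar\vv\bar\vv^\top-\big[\eta_2^2-R^2(1-q)^2\big]\vv\vv^\top\right\},\qquad\eta_2>R .
\end{equation}
The vectors $\vv$ and $\bar\vv$ are independent. Taking $\y\perp\bar\vv$ with $\y\cdot\vv\ne0$ and $N=\epsilon\,\y\y^\top$ makes $\tr(K_2N)$ negative for all parameters. We summarize these findings.

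{\it Result 3. Let $m\ge2$. In strategy 1, with $m=2$ or $R\ge2/7$, all Gaussian block states give Markovian dynamics if and only if $q\le q_*$. For $q>q_*$ there are non-Markovian Gaussian blocks arbitrarily close to the vacuum. There is also a Gaussian block that stays Markovian on an interval above $q_c$. In strategy 2, non-Markovian Gaussian blocks exist arbitrarily close to the vacuum for all $R$ and $q$.}

For correlated blocks, monotonicity of $|c_l|$ is therefore neither sufficient nor necessary for Markovianity.

The two-mode squeezed vacuum studied in Ref.~\cite{jinyu} also shifts the boundary. In this state the modes along $\y_\pm=(1,\pm1)/\sqrt2$ are independent, with covariance matrices $\frac12\mathrm{diag}(e^{\pm\xi},e^{\mp\xi})$. With $k_\pm=\y_\pm^\top K_l\y_\pm$, Eq.~(\ref{Lambda}) gives
\begin{equation}
\tr\Lambda_l=(k_++k_-)\cosh\xi,\qquad\det\Lambda_l=k_+k_-\sinh^2\xi .
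\end{equation}
For every $\xi\ne0$, step $l$ is thus divisible if and only if $k_+\ge0$ and $k_-\ge0$. The boundary does not depend on the amount of squeezing. In strategy 1 at $l=2$, Eq.~(\ref{w01}) shows that $k_-$ has the sign of
\begin{equation}
s^2-\eta_2^2+(r^2-2rq-q)^2\ \longrightarrow\ (1-2q)(1-4q)\qquad(r\to1).
\end{equation}
For any $1/4<q<1/2$ and sufficiently weak coupling, the entangled block is non-Markovian. The product of its thermal marginals is Markovian there, because $q<q_c=r/2$.

\section{Conclusions}\label{sec4}

We have obtained a necessary and sufficient condition of non-Markovianity for the CM with environmental blocks that holds for all block states satisfying Eq.~(\ref{tail}). In this class, a Markovian dynamics with nonzero memory requires every mode seen by the system to be Gaussian. Otherwise the trace distance revives at infinitely many steps. An environment can thus be non-Markovian for all couplings although the Gaussian state with the same covariance matrix has a large Markovian region.

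For Gaussian blocks in strategy 1 we found two explicit thresholds. The vacuum is Markovian up to $q_c$, while all Gaussian blocks are Markovian only up to the smaller value $q_*$.

Some questions remain open. For $m\ge3$ the two thresholds are established for $R\ge2/7$, and the first one fails for $m=3$ at very strong coupling. Result 2 still applies there, but we have no closed form for the boundary. Result 2 also gives no general lower bound on the size of the revivals. For states with heavier tails than Eq.~(\ref{tail}) allows, test (T1) remains valid, but Markovian non-Gaussian examples exist and we have not classified them.

The single-photon example needs only three BSs and two ancillary photons, so the network itself is small. An experiment would also need low-energy input pairs that retain a measurable part of the revival.

\appendix
\section{Derivation of Eq.~(\ref{reduction})}

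Define the dephasing channel
\begin{equation}
{\cal D}_\sigma(\hat\Delta)=\int\gamma_\sigma(p)\,e^{\mathrm ip\hat X}\hat\Delta\,e^{-\mathrm ip\hat X}dp .
\end{equation}
For a Hermitian trace-class operator $\hat\Delta$, let $d_\Delta\in L^1(\mathbb R)$ be its density in the $\hat X$ representation. It satisfies $\tr[A(\hat X)\hat\Delta]=\int A\,d_\Delta$ for bounded functions $A$. We first show that
\begin{equation}
\lim_{\sigma\to\infty}\|{\cal D}_\sigma(\hat\Delta)\|_1=\|d_\Delta\|_1 .
\label{deph}
\end{equation}
Dephasing leaves $d_\Delta$ unchanged, so the choice $A=\operatorname{sgn}d_\Delta$ gives $\|{\cal D}_\sigma(\hat\Delta)\|_1\ge\|d_\Delta\|_1$.

For the opposite bound, choose Hermitian contractions $\hat A_\sigma$ with
\begin{equation}
\|{\cal D}_\sigma(\hat\Delta)\|_1=\tr[\hat A_\sigma{\cal D}_\sigma(\hat\Delta)]=\tr[{\cal D}_\sigma(\hat A_\sigma)\hat\Delta].
\end{equation}
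Along any sequence $\sigma\to\infty$, a subsequence of ${\cal D}_\sigma(\hat A_\sigma)$ converges in the weak-$*$ topology to a Hermitian contraction $\hat A$. For each fixed $p$,
\begin{equation}
\big\|e^{\mathrm ip\hat X}{\cal D}_\sigma(\hat A_\sigma)e^{-\mathrm ip\hat X}-{\cal D}_\sigma(\hat A_\sigma)\big\|
\le\|\gamma_\sigma(\cdot-p)-\gamma_\sigma\|_1\to0 .
\end{equation}
So $\hat A$ commutes with all $e^{\mathrm ip\hat X}$. Since $\hat X$ has simple spectrum, $\hat A=A(\hat X)$ with $|A|\le1$. Thus $\tr[\hat A\hat\Delta]\le\|d_\Delta\|_1$, which proves Eq.~(\ref{deph}).

Now let $f$ be real with $\int f=0$, scaled so that $\|f\|_1=2$. Its positive and negative parts $f_\pm$ are probability densities. Let $|\pm\rangle$ be the states with wave functions $\sqrt{f_\pm}$. Take the inputs $\hat\rho_\pm={\cal D}_\sigma(|\pm\rangle\langle\pm|)$, and put $\hat\Delta=|+\rangle\langle+|-|-\rangle\langle-|$.

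By Eq.~(\ref{channel}), a displacement of the input by $p$ displaces the output by $c_lp$. Hence ${\cal E}_l\circ{\cal D}_\sigma={\cal D}_{|c_l|\sigma}\circ{\cal E}_l$. The density of $\hat X/c_l$ in ${\cal E}_l(\hat\Delta)$ is $f*M_l$. Equation~(\ref{deph}) then gives
\begin{equation}
D_l=\tfrac12\big\|{\cal D}_{|c_l|\sigma}\big({\cal E}_l(\hat\Delta)\big)\big\|_1\longrightarrow\tfrac12\|f*M_l\|_1\qquad(\sigma\to\infty),
\end{equation}
which is Eq.~(\ref{reduction}).

\end{document}
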